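\documentclass[prl,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\tr{\text{tr}}
\def\sgn{\text{sgn}}

\begin{document}

\title{Maximal Magic for Two Qubits at Every R\'enyi Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stabilizer R\'enyi entropy (SRE) $M_\alpha$ quantifies magic, the resource that takes quantum computation beyond stabilizer circuits. Numerical work indicates that two-qubit pure states obey $M_2\le\ln(16/7)$. We prove this bound, and determine the maximum of $M_\alpha$ and all of its maximizers for every $\alpha>0$. There is a single transition, at $\alpha_c\approx1.643$. Above it, the maximizers are exactly the 480 fiducial states of Weyl-Heisenberg mutually unbiased bases. Below it, they are exactly the 640 Clifford images of a product of two $T$-type states. The proof is analytic and rests on the contextuality of the Pauli operators. The same method gives the exact maximum of the mixed-state second order SRE, $\ln[3(3+2\sqrt6)/10]\approx0.863$, which exceeds the pure-state value and is reached by a separable state.
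\end{abstract}

\maketitle

\section{Introduction}

Clifford circuits acting on stabilizer states can be simulated efficiently on a classical computer \cite{AG}, and become universal once they are supplied with magic states \cite{BK}. A widely used measure of this resource is the stabilizer R\'enyi entropy (SRE) $M_\alpha$ \cite{LOH}. Several orders matter: $M_2$ is a magic monotone \cite{LB}, $M_1$ is a Shannon entropy, and $M_{1/2}$ is equivalent to the stabilizer norm, which bounds the robustness of magic from below \cite{HC}.

How much magic can a given system hold? In dimension $d$ one has $M_2\le\ln[(d+1)/2]$, with equality only for fiducial states of a symmetric informationally complete measurement (SIC) covariant under the Weyl-Heisenberg (WH) group \cite{WL,CF}. For $n$ qubits these exist only when $n=1$ or $3$ \cite{GR}, so two qubits are the smallest system for which this bound leaves the question open.

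Liu, Low and Yin \cite{LLY} found numerically that the two-qubit maximum of $M_2$ is $\ln(16/7)$. It is reached at 480 states, which they identified as fiducial states of WH mutually unbiased bases (MUBs). They conjectured that such states are the only maximizers for all $\alpha\ge2$, and reported numerical evidence that another state takes over below $\alpha\approx1.64$. Later work related maximal magic states to lattices \cite{OS}, studied the extremality of Clifford-symmetric states \cite{EG}, and proved that MUB fiducial states are optimal at $\alpha=1/2$ among states with amplitudes of equal modulus \cite{Damski}. Ref.~\cite{Roman} gave analytic expressions for the largest $M_2$ at fixed concurrence, which peak at $\ln(16/7)$, and Ref.~\cite{Knipfer} extended that study to qudits. We know of no proof of global optimality, and the value $\ln(16/7)$ is still quoted as a conjecture \cite{CK}.

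In this work we solve the two-qubit problem at every order $\alpha>0$, including all cases of equality. We also find the exact maximum of the second order SRE over mixed states. No computer search enters the proofs, and every decimal below comes from evaluating an elementary expression.

\section{SRE for Two Qubits}

Let $P_u$ be the 15 Pauli strings other than the identity, and write $s_u=|\tr(\rho P_u)|$ and $x_u=s_u^2$. For a pure state $\sum_ux_u=3$, and
\begin{equation}
M_\alpha=\frac1{1-\alpha}\ln\frac{1+\sum_ux_u^\alpha}{4},
\end{equation}
with $\alpha=1$ understood as a limit. Clifford gates permute the $x_u$. At fixed $\alpha$, $M_\alpha$ is a strictly increasing function of $H_\alpha$, the R\'enyi entropy of the distribution $x_u/3$. Recall that $H_\alpha$ decreases strictly with $\alpha$, unless the nonzero $x_u$ are all equal, in which case it is constant.

We call the $P_u$ \emph{points}, and the 15 triples of mutually commuting points \emph{lines}. Two families of states will compete.

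The \emph{MUB family} consists of the states with $x_u=0$ on one line and $x_u=1/4$ elsewhere, so that $H_\alpha=\ln12$. These are the WH MUB fiducial states of Ref.~\cite{LLY}. To count them, take the line $\{ZI,IZ,ZZ\}$, so that the state is $(1,z_1,z_2,z_3)/2$ with $|z_k|=1$. Up to sign, the other expectation values are the real and imaginary parts of $(z_k\pm\bar z_lz_m)/2$, where $\{k,l,m\}=\{1,2,3\}$. They all have modulus $1/2$ exactly when $z_k\in\{\pm1,\pm i\}$ and $z_1z_2z_3=\pm i$. This gives $15\times32=480$ states.

The \emph{$T$ family} is the Clifford orbit of $|T\rangle\otimes|T\rangle$, where $|T\rangle$ has Bloch vector $(1,1,1)/\sqrt3$ \cite{BK}. This product has $x_u=1/3$ on the six single-qubit operators and $x_u=1/9$ on the other nine. The set of six has ten Clifford images, described in the next section, and each carries $8^2$ states. The family therefore has 640 members.

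The two families have the same $\sum_ux_u^\alpha$ when
\begin{equation}
12\cdot4^{-\alpha}=6\cdot3^{-\alpha}+9\cdot9^{-\alpha}.\label{eq:ac}
\end{equation}
By Descartes' rule of signs this equation has at most two roots. One is $\alpha=1$. The difference of the two sides changes sign between $1.64$ and $1.65$, which locates the other root, $\alpha_c\approx1.643$. It follows that the $T$ family has more magic than the MUB family for $\alpha<\alpha_c$, and less for $\alpha>\alpha_c$.

\begin{theorem}\label{th:pure}
Over two-qubit pure states,
\begin{equation}
\max M_\alpha=\begin{cases}\dfrac{2}{1-\alpha}\ln\dfrac{1+3^{1-\alpha}}{2},&0<\alpha\le\alpha_c,\\[3mm]
\dfrac{1}{1-\alpha}\ln\dfrac{1+3\cdot4^{1-\alpha}}{4},&\alpha\ge\alpha_c.\end{cases}
\end{equation}
The maximizers are exactly the $T$ family for $\alpha<\alpha_c$, the MUB family for $\alpha>\alpha_c$, and their union at $\alpha=\alpha_c$.
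\end{theorem}

In particular, $\max M_2=\ln(16/7)$, $\max M_1=\ln3$, and the largest stabilizer norm $(1+\sum_us_u)/4$ is $1+\sqrt3/2$. The proof occupies the next three sections. We first sort states into three classes by the signs of their Pauli expectation values. We then prove the bound at $\alpha_c$, and finally deduce all other orders from it.

\section{Magic and Contextuality}

The points and lines form the generalized quadrangle of order two \cite{SP}, for which we use the following standard model. Lines are the 15 edges of the complete graph $K_6$, points are its 15 perfect matchings, and a point lies on the three edges it contains. Lines that share a vertex of $K_6$ thus have no point in common. The Clifford group acts as the full permutation group of the six vertices.

For each of the ten splittings of the vertices into two triples, the six edges inside the triples are the lines of a Mermin-Peres square \cite{MP}. One such square consists of the operators $\sigma_i\otimes\sigma_j$. Its lines are $\{\sigma_i\otimes\sigma_{\pi(i)}\}$, and its two triangles correspond to the even and the odd permutations $\pi$. The ten sets of six points mentioned above are the complements of these squares.

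Given $\rho$, pure or mixed, choose $Q_u=\pm P_u$ so that $\tr(\rho Q_u)=s_u$. If $s_u=0$, either sign will do. On a line $\ell=\{u,v,w\}$ we have $Q_uQ_vQ_w=\sgn(\ell)I$ with $\sgn(\ell)=\pm1$. When the sign is negative, $I-Q_u-Q_v-Q_w$ has eigenvalues $0$ and $4$, so
\begin{equation}
s_u+s_v+s_w\le1\qquad\text{on every negative line.}\label{eq:neg}
\end{equation}
The Mermin-Peres argument shows that each square has an odd number of negative lines, whatever the signs of the $Q_u$. This already excludes a SIC, for which every $s_u$ would be $1/\sqrt5>1/3$.

Negative lines are a familiar tool in the study of contextuality \cite{Cabello}, and Ref.~\cite{cubic} bounds their number by way of the stabilizer norm. Here we use them to bound magic. Let $\mathcal G\subset K_6$ be the graph of negative lines.

\begin{lemma}\label{le:graph}
One of the following holds: (i) $\mathcal G$ contains a triangle; (ii) $\mathcal G$ is a claw $K_{1,3}$ together with a disjoint edge; (iii) $\mathcal G$ is a pentagon. In cases (i) and (ii) there are three pairwise disjoint negative lines.
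\end{lemma}

\begin{proof}
Let $\mathcal G$ have $m$ edges. The number of edges leaving a triple of vertices has the parity of the sum of their degrees, and by the Mermin-Peres condition it has the parity of $m+1$. This holds for every triple, so every degree has the parity of $m+1$. Assume that $\mathcal G$ has no triangle.

If the degrees are even, $\mathcal G$ is an edge-disjoint union of cycles of odd total length, so it contains a pentagon. A chord would create a triangle, and an edge to the sixth vertex would then create an odd degree. This is case (iii).

If the degrees are odd, $m$ is even. A vertex of degree 5 would force a star with $m=5$. So there are $j$ vertices of degree 3 and $6-j$ of degree 1, and $m=3+j$ shows that $j$ is odd. The former vertices span at least $2j-3$ edges, which forces a triangle for $j=3$ and, by Mantel's theorem, for $j=5$. Hence $j=1$, which is case (ii).

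Finally, any two edges of a triangle or of a claw share a vertex, so they are disjoint as lines.
\end{proof}

We dispose of the pentagon at once. For $j=0,1,2$, let $U_j$ be the set of five matchings containing exactly $j$ sides of the pentagon. Put $A_j=\sum_{u\in U_j}Q_u$ and $y_j=\tr(\rho A_j)$. Every edge of $K_6$ lies in exactly one member of $U_1$. Two members of $U_2$ can share only a side, and each side lies in two of them. Since only commuting pairs contribute cross terms to a square,
\begin{equation}
A_1^2=5I,\qquad A_2^2=5I-2A_1,\qquad(A_0+A_2)^2=10I+2A_1 .
\end{equation}
Hence $y_1\le\sqrt5$, $y_2^2\le5-2y_1$ and $(y_0+y_2)^2\le10+2y_1$, which give
\begin{equation}
y_1+y_2\le3,\qquad\sum_us_u\le\sqrt5+\sqrt{10+2\sqrt5}<6.041 .\label{eq:pent}
\end{equation}

Now let the state be pure. Using $s^3-s^2\ge-s/4$ on $U_1\cup U_2$ and $s^3-s^2\ge-4/27$ on $U_0$, we get $\sum_us_u^3\ge3-3/4-20/27>3/2$. There are three ranges of $\alpha$.
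\begin{itemize}
\item For $\alpha\ge3/2$, we have $H_\alpha\le H_{3/2}=\ln[27/(\sum_us_u^3)^2]<\ln12$.
\item For $1/2\le\alpha\le3/2$, we have $H_\alpha\le H_{1/2}<\ln(6.041^2/3)<\ln12.17$. The $T$ family has $H_\alpha\ge H_{3/2}>\ln12.19$.
\item For $\alpha<1/2$, concavity gives $\sum_us_u^{2\alpha}\le15\,(0.403)^{2\alpha}$. In the $T$ family the $s_u$ have geometric mean $3^{-4/5}>0.415$, so there the sum exceeds $15\,(0.415)^{2\alpha}$.
\end{itemize}
A state in case (iii) is therefore never a maximizer.

\section{Maximal Magic at the Critical Order}

In this section $\alpha=\alpha_c$ and $p=2\alpha\in(3.28,3.3)$. We show that pure states in cases (i) and (ii) obey
\begin{equation}
\Phi\equiv\sum_ux_u^\alpha\ \ge\ F\equiv12\cdot4^{-\alpha},\label{eq:crit}
\end{equation}
with equality only on the two families.

For $1/4\le Y\le1/3$, define $g(x)=x^\alpha-\kappa x$ with $\kappa=\alpha Y^{\alpha-1}$. This convex function has its minimum at $Y$. Since $g'''<0$, the ratio $[g(x)-g(Y)]/(x-Y)^2$ decreases in both $x$ and $Y$. At $x=1$ it equals $\frac94[1-(1+2\alpha)3^{-\alpha}]$ for $Y=1/3$, and $\frac{16}9[1-(1+3\alpha)4^{-\alpha}]$ for $Y=1/4$. Both expressions increase with $\alpha$, and evaluating them at $1.64$ gives, for $x\in[0,1]$,
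\begin{align}
g(x)-g(Y)&\ge0.66\,(x-Y)^2,\label{eq:c1}\\
g(x)-g(Y)&\ge0.69\,(x-Y)^2\qquad\text{if }Y=1/4 .\label{eq:c2}
\end{align}
Eq.~(\ref{eq:c1}) is strict unless $x=Y$. In the other direction, $g''(1/4)=\alpha(\alpha-1)4^{2-\alpha}<1.77$, so
\begin{equation}
2[g(x)-g(Y)]\le1.77\,(x-Y)^2\qquad\text{for }x\ge1/4 .\label{eq:c3}
\end{equation}

\subsection{The claw}

Expanding $\rho^2=\rho$ with $\rho=(I+\sum_us_uQ_u)/4$ gives, for each point $u$,
\begin{equation}
s_u=\sum_{\ell=\{u,v,w\}}\sgn(\ell)\,s_vs_w .\label{eq:pure}
\end{equation}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the values of $s$ on the line given by the isolated edge of $\mathcal G$. Each of its points lies on two more lines. One is an edge of the claw, and we call its other two values $a,b$. The other is positive, with values $c,c'$. The three quadruples $(a,b,c,c')$ partition the remaining twelve points, and Eq.~(\ref{eq:pure}) gives $cc'-ab\ge\epsilon_k$ for the $k$th quadruple.

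Take $Y=1/4$, so that $\kappa<0.68$. From $\sum_ux_u=3$ and Eq.~(\ref{eq:c2}),
\begin{equation}
\Phi-F\ge\sum_k\left(\epsilon_k^p-\kappa\epsilon_k^2+\kappa W_k\right),\label{eq:claw}
\end{equation}
where $W_k$ is the sum of $(x_u-1/4)^2$ over the $k$th quadruple. Put $R=ab$ and $\eta=cc'-R$. The contribution of $a,b$ to $W_k$ is $(a^2+b^2-1/4)^2+1/16-2R^2$. It is at least $2(R-1/4)^2$ if $R\ge1/8$, and at least $1/16-2R^2$ if $R\le1/8$. The same holds for $c,c'$ with $R+\eta$ in place of $R$.

If $R\ge1/8$, these bounds give $W_k\ge\eta^2$. If $R+\eta\le1/8$, they give $W_k\ge1/16\ge\eta^2$. Otherwise $W_k\ge1/16-2R^2+2(R+\eta-1/4)^2$. This is linear in $R$, and equals $\eta^2-(\eta-\frac14)(\frac34-\eta)$ at $R=0$ and $\eta^2+(\eta-\frac14)^2$ at $R=1/8$. In all cases
\begin{equation}
W_k\ge\eta^2-\left[(\eta-\tfrac14)(\tfrac34-\eta)\right]_+,
\end{equation}
where $[z]_+=\max(z,0)$. The right side increases with $\eta$, so we may replace $\eta$ by $\epsilon_k$.

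On $[1/4,3/4]$ the ratio $(\epsilon-\frac14)(\frac34-\epsilon)/\epsilon^3$ peaks at $\epsilon=1-\sqrt7/4$, where it is below $0.95$. On the same interval $\epsilon^p\ge4^{-0.3}\epsilon^3>0.95\,\kappa\,\epsilon^3$. Every term of Eq.~(\ref{eq:claw}) is thus nonnegative, and is positive if $\epsilon_k>0$. This proves Eq.~(\ref{eq:crit}) in case (ii). Equality requires $\epsilon_k=W_k=0$ for all $k$, which is the MUB family.

\subsection{The triangle}

After a Clifford gate, we may assume that the three \emph{diagonals} $\{\sigma_i\otimes\sigma_{i+k}\}_i$ are negative, with indices modulo 3. We will compare each diagonal with a triple $(t,w,w)$, where $0\le t\le1/3$ and $w=w(t)=(1-t)/2$. Define
\begin{align}
D(t)&=w^2-t^2=\frac{1-2t-3t^2}{4},\qquad X(t)=\frac{1-t^2-2w^2}{2}=\frac{1+2t-3t^2}{4},\\
e(t)&=t^p+2w^p+2X(t)^\alpha-F/3 .
\end{align}
As $t$ goes from $0$ to $1/3$, $D$ decreases from $1/4$ to $0$ and $X$ increases from $1/4$ to $1/3$. The endpoints describe the two families, and $e(0)=e(1/3)=0$ by Eq.~(\ref{eq:ac}).

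\begin{lemma}\label{le:curve}
We have $e(t)>0$ for $0<t<1/3$, and $e(t)\ge0.078\,t^2$ for $t\le0.06$.
\end{lemma}

\begin{proof}
With $\tau=t/w\in[0,1]$ and $\beta=\alpha-1$, we find $e'(t)=p\,w^{p-1}E(\tau)$, where
\begin{equation}
E(\tau)=\tau^{2\beta+1}-1+(1-\tau)(1+2\tau)^\beta=\tau^{2\beta+1}-1+\tfrac32(1+2\tau)^\beta-\tfrac12(1+2\tau)^{\beta+1}.
\end{equation}
Since $1/2<\beta<1$, each nonconstant term of the last expression has a positive third derivative. As $E(0)=E(1)=0$, the divided difference $E(\tau)/[\tau(\tau-1)]$ is strictly increasing. So $E$ changes sign at most once, from positive to negative, and the first claim follows from $e(0)=e(1/3)=0$.

Next, $(1+2\tau)^\beta\ge1+2\beta\tau-2\beta(1-\beta)\tau^2$ gives
\begin{equation}
E\ge(2\beta-1)\tau-2\beta(2-\beta)\tau^2\ge\tau(0.28-1.76\,\tau).
\end{equation}
For $t\le0.06$ we have $w\ge0.47$ and $p\,w^{p-2}>1.2$, so $e'(t)\ge1.2\,t\,(0.28-3.75\,t)$. Integrating, $e(t)\ge t^2(0.168-1.5\,t)\ge0.078\,t^2$.
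\end{proof}

For a triple $a\ge b\ge c\ge0$, define its \emph{spread} as $\delta=(a^2+b^2)/2-c^2$. The next lemma shows that the triples $(t,w,w)$ are optimal at a given spread.

\begin{lemma}\label{le:spread}
Let $a+b+c\le1$, and define $t$ by $D(t)=\min(\delta,1/4)$. Then, for every $Y\in[1/4,1/3]$,
\begin{equation}
g(a^2)+g(b^2)+g(c^2)\ge\Gamma(t)\equiv g(t^2)+2g\big(w(t)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Note that $c\le1/3$. If $\delta\le D(c)$, then $t\ge c$ and $w(t)^2=\delta+t^2\ge(a^2+b^2)/2$. The claim follows because $g$ is convex and decreases on $[0,1/4]$.

Otherwise $t\le c$. Put $w=w(c)\ge1/3$ and $\xi=\sqrt{\delta-D(c)}$. Then $a^2+b^2=(w+\xi)^2+(w-\xi)^2$ and $a+b\le2w$, which also imply $\xi\le w$. At fixed $a^2+b^2$, the sum $a^p+b^p$ grows as $a+b$ decreases. Hence
\begin{equation}
a^p+b^p\ge(w+\xi)^p+(w-\xi)^p\ge2w^p+p(p-1)w^{p-2}\xi^2,
\end{equation}
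where the last step uses the convexity of $s^{p-2}$. The left side of the claim is therefore at least $\Gamma(c)+C\xi^2$, with $C=p(p-1)3^{2-p}-2\kappa$. Here $C\ge0$, since $2\kappa\le p\,3^{1-\alpha}$ and $3^{\alpha-1}\le2\alpha-1$.

For any $r\in[0,1/3]$, differentiation gives
\begin{equation}
-\Gamma'(r)=\frac{1-3r}{2}\left[p(p-1)\,\overline{s^{p-2}}-2\kappa\right],
\end{equation}
where the bar is the average over $s\in[r,w(r)]$. As $\overline{s^2}=(1+3r^2)/12\le1/9$ and $p-2\le2$, the bracket is at most $C$. Thus $-\Gamma'(r)\le C(1+3r)/2=-CD'(r)$. Integrating from $t$ to $c$ yields $\Gamma(t)-\Gamma(c)\le C[D(t)-D(c)]\le C\xi^2$.
\end{proof}

It remains to control the differences between the spreads $\delta_k$ of the three diagonals. For three numbers write $V(z)=\sum_k(z_k-\bar z)^2$, where $\bar z$ is their mean. Let $\mathbf m,\mathbf n$ be the Bloch vectors of the two qubits, and let $x_{ij}=\langle\sigma_i\otimes\sigma_j\rangle^2$. The Schmidt decomposition gives
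\begin{equation}
\sum_jx_{ij}=1-|\mathbf m|^2+m_i^2,\qquad\sum_ix_{ij}=1-|\mathbf n|^2+n_j^2 .\label{eq:rows}
\end{equation}
Fourier analysis on $\mathbb Z_3^2$ lets us write $x_{ij}=\mu+r_i+r'_j+d_{j-i}+o_{i+j}$, where the vectors $r,r',d,o$ have zero mean. By Eq.~(\ref{eq:rows}), $V(m_i^2)=9|r|^2$ and $V(n_j^2)=9|r'|^2$.

On the $k$th diagonal, the deviation of $x$ from its mean is a permutation of $o$ plus the zero-mean vector $\zeta_i=r_i+r'_{i+k}$. The spread is $-3/2$ times the smallest entry of this deviation. It therefore differs from the $k$-independent number $-\frac32\min_io_i$ by at most $\frac32\max_i|\zeta_i|\le\sqrt{3/2}\,|\zeta|$. Squaring and summing over $k$ gives $V(\delta)\le\frac92(|r|^2+|r'|^2)$. Denoting the six numbers $m_i^2,n_j^2$ by $h_\nu$, we conclude that for any $Y$,
\begin{equation}
\sum_\nu(h_\nu-Y)^2\ge2V(\delta).\label{eq:var}
\end{equation}

We now combine these estimates. By Eq.~(\ref{eq:neg}), Lemma~\ref{le:spread} applies to each diagonal. Let $t_k$ be the resulting parameters, put $X_k=X(t_k)$ and $D_k=D(t_k)$, and choose $Y$ to be the mean of the $X_k$. We have
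\begin{equation}
\Phi=3\kappa+\sum_ug(x_u),\qquad\Gamma(t_k)+2g(X_k)=e(t_k)+F/3-\kappa .
\end{equation}
Applying Lemma~\ref{le:spread} to the diagonals and Eq.~(\ref{eq:c1}) to the $h_\nu$ gives
\begin{align}
\Phi-F&\ge\sum_ke(t_k)-2\sum_k[g(X_k)-g(Y)]+0.66\sum_\nu(h_\nu-Y)^2\nonumber\\
&\ge\sum_ke(t_k)-1.77\,V(X)+1.32\,V(D).\label{eq:main}
\end{align}
The second line uses Eqs.~(\ref{eq:c3}) and (\ref{eq:var}), together with $V(D)\le V(\delta)$, which holds because $D_k=\min(\delta_k,1/4)$. With $t_{kl}=(t_k+t_l)/2$, that line equals
\begin{equation}
\frac13\sum_{k<l}\left\{\frac32[e(t_k)+e(t_l)]+\frac{(t_k-t_l)^2}{4}\left[1.32(1+3t_{kl})^2-1.77(1-3t_{kl})^2\right]\right\}.
\end{equation}
If $t_{kl}\ge0.03$, the last bracket is positive. If $t_{kl}<0.03$, the bracket is at least $-0.45$ and $t=\max(t_k,t_l)<0.06$. By Lemma~\ref{le:curve} the summand is then at least $(0.117-0.1125)\,t^2\ge0$. This proves Eq.~(\ref{eq:crit}) in case (i).

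Suppose equality holds. The strictness of Eq.~(\ref{eq:c1}) forces $h_\nu=Y$ for all $\nu$. By Eq.~(\ref{eq:var}) the $t_k$ share a common value $t$, and Eq.~(\ref{eq:main}) and Lemma~\ref{le:curve} leave two options.
\begin{itemize}
\item If $t=1/3$, all components of both Bloch vectors are $\pm1/\sqrt3$. The state is a product, and belongs to the $T$ family.
\item If $t=0$, then $h_\nu=1/4$ and $\delta_k\ge1/4$. The sum of $x$ over a diagonal with smallest value $c$ is $2\delta_k+3c^2$, and the three sums add to $3/2$, so each diagonal contains a zero. The other twelve $x_u$ add to 3, so $\Phi=F$ and strict convexity make them all $1/4$. By Eq.~(\ref{eq:rows}) each row and column of $x_{ij}$ has exactly one zero. The zeros thus form a line, and the state belongs to the MUB family.
\end{itemize}

\section{Maximal Magic at All Orders}

We continue with pure states in cases (i) and (ii). For $\alpha>\alpha_c$, Eq.~(\ref{eq:crit}) gives $H_\alpha\le H_{\alpha_c}\le\ln12$. Equality requires a state from one of the two families whose nonzero $x_u$ are all equal, which selects the MUB family.

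For smaller orders we need one more elementary inequality.

\begin{lemma}\label{le:three}
Let $\phi$ be a function on $[0,b]$, $b>1/3$, that is nonincreasing on $[0,1/3]$. Suppose that
\begin{equation}
\phi(s)=\phi(\tfrac13)+\phi'(\tfrac13)(s-\tfrac13)+q(s)(s-\tfrac13)^2,
\end{equation}
with $q$ nondecreasing and $q(1/3)+2q(0)\ge0$. Then $\sum_{i=1}^3\phi(s_i)\ge3\phi(1/3)$ whenever $\sum_is_i\le1$.
\end{lemma}

\begin{proof}
By raising the entries below $1/3$, we may assume that $\sum_is_i=1$, so the linear terms cancel. Let $S$ be the total excess of the entries above $1/3$, which equals the total deficit of those below. At most two entries lie above, and $q(1/3)\ge0$. The quadratic terms therefore add to at least $q(1/3)S^2/2+\min(q(0),0)S^2\ge0$.
\end{proof}

Let $0<\alpha<\alpha_c$. Maximizing $M_\alpha$ amounts to minimizing $\sum_uf_\alpha(x_u)$, where $f_\alpha(x)=(x^\alpha-x)/[\alpha(\alpha-1)]$ and $f_1(x)=x\ln x$. The difference $f_\alpha-f_{\alpha_c}$ has second derivative
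\begin{equation}
v(x)=x^{\alpha-2}-x^{\alpha_c-2}>0,\qquad0<x<1 .
\end{equation}
Let $G(x)$ be $f_\alpha-f_{\alpha_c}$ minus its tangent line at $x=1/3$. Since $\sum_ux_u$ is fixed,
\begin{equation}
\sum_uf_\alpha(x_u)=\sum_uf_{\alpha_c}(x_u)+\sum_uG(x_u)+\text{const}.\label{eq:split}
\end{equation}
The $T$ family minimizes the first sum on the right, by Eq.~(\ref{eq:crit}). We claim that
\begin{equation}
\sum_{u\in\ell}G(x_u)\ge3G(1/9)\qquad\text{on every negative line }\ell.\label{eq:G}
\end{equation}
Given this, the three disjoint negative lines and $G\ge0$ yield $\sum_uG(x_u)\ge9G(1/9)$, which is again the value for the $T$ family. A minimizer of Eq.~(\ref{eq:split}) must then belong to one of the two families and have six $x_u$ equal to $1/3$, the only zero of $G$. This selects the $T$ family.

To prove Eq.~(\ref{eq:G}), note that $G(x)\ge\int_0^{1/3}[y-x]_+v(y)\,dy$, with equality for $x\le1/3$. It suffices to show that
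\begin{equation}
\int_0^{1/3}K(y)v(y)\,dy\ge0,\qquad K(y)=\sum_{u\in\ell}[y-x_u]_+-3[y-\tfrac19]_+ .
\end{equation}
The kernel $K$ is nonnegative for $y\le1/9$ and nonincreasing for $y\ge1/9$. So for some $y_0\in[1/9,1/3]$ it is nonnegative before $y_0$ and nonpositive on $(y_0,1/3)$. Put $v_0(y)=y^{-1/3}\ln(1/y)$. The ratio
\begin{equation}
\frac{v(y)}{v_0(y)}=y^{\alpha_c-5/3}\ \frac{y^{\alpha-\alpha_c}-1}{\ln(1/y)}
\end{equation}
is a product of positive decreasing functions. Hence $\int Kv\ge[v(y_0)/v_0(y_0)]\int Kv_0$, and only the weight $v_0$ needs to be checked.

We apply Lemma~\ref{le:three} to $\phi(s)=\int_0^{1/3}[y-s^2]_+v_0(y)\,dy$. This function is nonincreasing and vanishes for $s\ge1/\sqrt3$, so any larger $s_u$ can be lowered to $b=1/\sqrt3$. On $(0,b)$,
\begin{equation}
\phi'''(s)=4s^{1/3}\left[\tfrac73\ln(1/s^2)-2\right]>0,
\end{equation}
so $q$ is increasing. With $J=\int_{1/9}^{1/3}v_0\,dy$, we have $q(1/3)=\frac29v_0(\frac19)-J$ and $q(0)=9\int_0^{1/9}y\,v_0\,dy-J$. The integrals are elementary, and give
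\begin{equation}
9^{2/3}\left[q(\tfrac13)+2q(0)\right]=\frac{77}5\ln3+\frac{747}{100}-\frac92\,9^{1/3}\left(\ln3+\frac32\right)>24.38-24.33>0 .
\end{equation}
Lemma~\ref{le:three} and Eq.~(\ref{eq:neg}) now give $\int Kv_0\ge0$. This establishes Eq.~(\ref{eq:G}) and completes the proof of Theorem~\ref{th:pure}.

The state $(0,-1+i\sqrt3,\sqrt3-i,2)/(2\sqrt3)$, found numerically in Ref.~\cite{LLY} for small $\alpha$, has six $x_u$ equal to $1/3$ and nine equal to $1/9$. By Theorem~\ref{th:pure} it is a Clifford image of $|T\rangle\otimes|T\rangle$. Below $\alpha_c$, maximal magic thus needs no entanglement and is twice the single-qubit maximum. Above $\alpha_c$ every maximizer is entangled, with the concurrence $1/2$ or $1/\sqrt2$ computed in Ref.~\cite{LLY}.

\section{Maximal Magic for Mixed States}

As noted in Ref.~\cite{LLY}, a pure-state bound carries over to the convex-roof extension of the SRE \cite{LB}. A different and directly computable extension, introduced in Ref.~\cite{LOH} and used for instance in collider physics \cite{WW}, is
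\begin{equation}
\widetilde M_2(\rho)=-\ln\frac{1+\sum_us_u^4}{1+\sum_us_u^2}.
\end{equation}
The bound $\ln(16/7)$ does not carry over to this quantity.

\begin{theorem}
Over all two-qubit density matrices, $\max\widetilde M_2=\ln[3(3+2\sqrt6)/10]\approx0.863$.
\end{theorem}

\begin{proof}
The claimed value is $-\ln\lambda$, with $\lambda=(4\sqrt6-6)/9\approx0.422$. Put $\phi(s)=s^4-\lambda s^2$, so that $\phi\ge-\lambda^2/4$. We must show that $B=1-\lambda+\sum_u\phi(s_u)\ge0$. Lemma~\ref{le:graph} and Eqs.~(\ref{eq:neg}) and (\ref{eq:pent}) did not use purity.

The function $\phi$ decreases on $[0,1/3]$ and has $q(s)=s^2+2s/3+1/3-\lambda$. Since $q(1/3)+2q(0)=4/3-3\lambda>0$, Lemma~\ref{le:three} applies. In cases (i) and (ii), the three disjoint negative lines give
\begin{equation}
B\ge1-\lambda+9\phi(\tfrac13)-\tfrac32\lambda^2=\tfrac{10}9-2\lambda-\tfrac32\lambda^2=0 .
\end{equation}
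In case (iii) we use $\phi(s)\ge-2(\lambda/3)^{3/2}s$ on $U_1\cup U_2$. With Eq.~(\ref{eq:pent}) this gives $B\ge1-\lambda-6(\lambda/3)^{3/2}-5\lambda^2/4>0.03$.

For equality, let $|T^\perp\rangle$ be orthogonal to $|T\rangle$, and take
\begin{equation}
\rho=\frac{1+r}2\,|TT\rangle\langle TT|+\frac{1-r}2\,|T^\perp T^\perp\rangle\langle T^\perp T^\perp|,\qquad r=\sqrt{3\lambda/2}.
\end{equation}
This separable state has $s_u=1/3$ on nine points and $s_u^2=\lambda/2$ on six, so $B=0$.
\end{proof}

\section{Conclusions}

We have determined the maximal SRE of two-qubit pure states at every order, together with all states that reach it. This proves the bound $\ln(16/7)$ and the two-qubit case of the conjecture of Ref.~\cite{LLY}. It also shows that the MUB fiducial states remain optimal down to $\alpha_c$ and no further. Below $\alpha_c$, a range that includes the Shannon entropy and the stabilizer norm, the optimum is a product of two $T$-type states up to Clifford gates. The answer to which state is the most magical therefore depends on the measure, even within the SRE family.

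The obstruction behind all of these bounds is contextuality: no choice of signs makes every commuting triple positive, and each negative triple limits the size of its expectation values. Our results say nothing about four or more qubits, or about the conjectured qudit values of Ref.~\cite{Knipfer}. Larger Pauli groups contain many Mermin-Peres squares, and it would be interesting to learn whether these also lead to sharp bounds on magic.

\end{document}
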